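\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\slshape}
\spnewtheorem{dfn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\slshape}
\spnewtheorem{exam}[theorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\mgu}{\mathrm{mgu}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\llor}{\;\lor\;}
\newcommand{\ul}{\underline}
\newcommand{\succC}{\succ_{\mathrm{C}}}
\newcommand{\precC}{\prec_{\mathrm{C}}}
\newcommand{\preceqC}{\preceq_{\mathrm{C}}}
\newcommand{\SEF}{\mathsf{S}_{\mathrm{EF}}}
\newcommand{\SMP}{\mathsf{S}_{\mathrm{MP}}}
\newcommand{\PEF}{\mathsf{P}_{\mathrm{EF}}}
\newcommand{\PMP}{\mathsf{P}_{\mathrm{MP}}}

\begin{document}
\title{Destructive Equality Resolution with Demodulation and Subsumption:
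Counterexamples and Complete Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Destructive Equality Resolution with Demodulation and Subsumption}
\institute{}
\maketitle

\begin{abstract}
\textsc{Destructive Equality Resolution} (DER) simplifies a clause
$x \noteq t \lor C$, where $x$ does not occur in $t$, to $C\{x \mapsto t\}$.
Waldmann proved that a variant of the Superposition Calculus is
refutationally complete with DER for Horn clauses if subsumption and
demodulation are severely restricted, and he asked whether the
restrictions can be lifted. We answer this question negatively:
There is an unsatisfiable set of seven Horn clauses whose saturation with
DER, demodulation, subsumption, and tautology deletion terminates without
the empty clause. We then prove two completeness theorems for unrestricted
DER on arbitrary, possibly non-Horn, clauses. The first holds for every
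selection function and admits a large class of first-order subsumptions.
The second requires that a negative literal is selected whenever possible,
and it admits demodulation and all first-order subsumptions.
\end{abstract}

\section{Introduction}

Provers based on the Superposition Calculus~\cite{BG94} depend on
operations that delete or simplify clauses. For demodulation, subsumption,
and tautology deletion, the redundancy criterion of Bachmair and Ganzinger
guarantees that refutational completeness is preserved, and refined
criteria cover further operations (Duarte and Korovin~\cite{DK22},
Hajdu et al.~\cite{HKV25}).
The E prover (Schulz~\cite{Sch02}) also uses
\textsc{Destructive Equality Resolution} (DER), which replaces
$x \noteq t \lor C$ by $C\{x \mapsto t\}$ if $x \notin \vars(t)$.
Since DER can make ground instances larger, the standard criterion does not
apply to it (see also Bentkamp et al.~\cite{BBTVW21}).

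The strongest results on DER that we know of are due to
Waldmann~\cite{Wal24}. He showed that DER is incomplete together with the
full abstract redundancy criterion, using a deletion step that no practical
prover would find. He also showed that superposition with parallel
replacement is complete for Horn clauses with DER, tautology deletion,
propositional subsumption, and some special forms of rewriting.
For non-Horn clauses, his result requires that the eliminated variable
occurs in no positive literal. He left open whether completeness holds
with unrestricted DER, demodulation, and first-order subsumption.

We show that it does not, even for Horn clauses and even if every new
clause is simplified at once and as far as possible
(Sect.~\ref{sect:incompl}). We then extend the positive results in two
ways. With \textsc{Merging Paramodulation} and parallel replacement,
unrestricted DER is complete for all clause sets, and one may add every
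first-order subsumption whose matcher identifies no two non-variable
subterms (Sect.~\ref{sect:compl1}). Our counterexamples show that this
theorem is sharp in four respects. If a negative literal is selected in
every clause that has one, then demodulation and all first-order
subsumptions may be added as well, and parallel replacement is not needed
(Sect.~\ref{sect:compl2}).

\section{Preliminaries}

\subsubsection{Basic Notions.}

Our terminology for rewriting follows (Baader and Nipkow~\cite{BN98}).
Literals are unordered pairs $s \eq s'$ or $s \noteq s'$; we write
$s \bowtie s'$ for either. Clauses are finite multisets of literals, taken
up to variable renaming, and $\bot$ is the empty clause. Most general
unifiers $\sigma$ are idempotent, so $x\sigma\theta = x\theta$ for every
variable $x$ and every unifier $\theta$. We abbreviate this by
$\sigma\theta = \theta$.

We fix a reduction ordering $\succ$ that is total on ground terms.
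The literals $s \eq s'$ and $s \noteq s'$ are compared as the multisets
$\{s,s'\}$ and $\{s,s,s',s'\}$, and the clause ordering $\succC$ is the
multiset extension of the literal ordering. A literal is (strictly) maximal
in a clause if no other literal of the clause is larger (or equal).

The letter $R$ always denotes a ground rewrite system that is contained in
$\succ$ and left-reduced, which means that no left-hand side is reducible
by another rule. Such a system is convergent. We write $s\nf$ for the
$R$-normal form of $s$. A ground equation $s \eq s'$ is true in $R$ if
$s\nf = s'\nf$.

\subsubsection{The Superposition Calculus.}

A \emph{selection function} selects some negative literals in each clause.
It is \emph{exhaustive} if it selects at least one in every clause that
has one. Given a unifier $\sigma$, a literal $L$ of $C$ is
\emph{(strictly) eligible} if it is selected, or if nothing is selected in
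$C$ and $L\sigma$ is (strictly) maximal in $C\sigma$.
In the following rules from~\cite{BG94}, the premises share no variables.
We call the left premise $D$ and the right or only premise $C$;
the latter is the \emph{main premise}.
\[\begin{array}{@{}l@{\quad}l@{}}
\textsc{Superposition:} &
\dfrac{D' \lor t \eq t' \qquad C' \lor s[u] \bowtie s'}
      {(D' \lor C' \lor s[t'] \bowtie s')\sigma}
\\[3ex]
\textsc{Merging Paramodulation:} &
\dfrac{D' \lor t \eq t' \qquad C' \lor r \eq r' \lor s \eq s'[u]}
      {(D' \lor C' \lor r \eq r' \lor s \eq s'[t'])\sigma}
\end{array}\]
Here $\sigma = \mgu(t {\doteq} u)$ and
$\sigma = \mgu(t {\doteq} u, r {\doteq} s)$, respectively.
In both rules, $u$ is not a variable; $t\sigma \not\preceq t'\sigma$;
$s\sigma \not\preceq s'\sigma$; $t \eq t'$ is strictly eligible; the
literal with sides $s$ and $s'$ is eligible, and strictly so if it is
positive; and $C\sigma \not\preceqC D\sigma$.
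\[\begin{array}{@{}l@{\quad}l@{\quad}l@{}}
\textsc{Equality Resolution:} &
\dfrac{C' \lor s \noteq s'}{C'\sigma} & \sigma = \mgu(s {\doteq} s')
\\[3ex]
\textsc{Ordered Factoring:} &
\dfrac{C' \lor r \eq r' \lor s \eq s'}{(C' \lor r \eq r')\sigma} &
\sigma = \mgu(s {\doteq} r, s' {\doteq} r')
\\[3ex]
\textsc{Equality Factoring:} &
\dfrac{C' \lor r \eq r' \lor s \eq s'}
      {(C' \lor s' \noteq r' \lor r \eq r')\sigma} &
\sigma = \mgu(s {\doteq} r)
\end{array}\]
In these rules the literal with sides $s$ and $s'$ is eligible, and in the
last one $s\sigma \not\preceq s'\sigma$.

The calculus $\SEF$ consists of \textsc{Superposition},
\textsc{Equality Resolution}, and \textsc{Equality Factoring}.
In $\SMP$, the last rule is replaced by \textsc{Ordered Factoring} and
\textsc{Merging Paramodulation}. In the \emph{parallel} calculi $\PEF$ and
$\PMP$, the binary rules replace all occurrences of $u$ in $C$ by $t'$.
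As in~\cite{Wal24}, parallel \textsc{Superposition} requires
$C\sigma \not\preceqC D\sigma$ only if $u$ occurs in a negative literal or
below the top of a positive one. On Horn clauses, $\SEF$ coincides with
$\SMP$, and both parallel calculi coincide with the Horn calculus
of~\cite{Wal24}.

\subsubsection{Operations and Derivations.}

Besides DER and tautology deletion, we consider two operations.
\emph{Demodulation} replaces $C[t\sigma]$ by $C[t'\sigma]$ in the presence
of a unit clause $t \eq t'$, if $t\sigma \succ t'\sigma$ and
$C[t\sigma] \succC (t \eq t')\sigma$.\footnote{The standard redundancy
criterion needs the last condition too. It holds automatically unless
$t\sigma$ is a side of a positive literal.}
\emph{Subsumption} deletes $C\sigma \lor D$, where $D$ may be empty, in the
presence of a different clause $C$. We call a subsumption \emph{injective}
if $v\sigma \neq v'\sigma$ for any two distinct non-variable terms $v, v'$
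that occur in $C$. Propositional subsumption, where $\sigma$ is the
identity, is a special case.

A \emph{derivation} is a sequence $N_0, N_1, \dots$ of clause sets with
$N_i \models N_{i+1}$; a finite sequence is continued by repeating its last
set. Let $N_\cup = \bigcup_i N_i$ and
$N_\infty = \bigcup_i \bigcap_{j \geq i} N_j$. The derivation is
\emph{fair} if $N_\cup$ contains the conclusion of every inference from
$N_\infty$. A calculus is \emph{complete with} a set of operations if
$\bot \in N_\cup$ for every fair derivation that starts with an
unsatisfiable set and removes clauses only by these operations.

Under any redundancy criterion in the sense of
(Waldmann et al.~\cite{WTRB22}), an inference is redundant once its
conclusion is present. Hence a calculus that is incomplete with some
operations is not dynamically refutationally complete for \emph{any}
redundancy criterion that justifies them.

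\section{Incompleteness}
\label{sect:incompl}

Part (a) of the following theorem answers the question of~\cite{Wal24}.

\begin{thm}
\label{thm:incompl}
Suppose that no literals are selected. For suitable Knuth-Bendix or
lexicographic path orderings, the following combinations are incomplete:
\begin{itemize}
\item[(a)] each of the four calculi with DER, demodulation, injective
  subsumption, and tautology deletion;
\item[(b)] $\PEF$ and $\PMP$ with DER, subsumption, and tautology deletion;
\item[(c)] $\SEF$ and $\SMP$ with DER and injective subsumption;
\item[(d)] $\SEF$ with DER alone;
\item[(e)] $\PEF$ with DER, injective subsumption, and tautology deletion.
\end{itemize}
Parts (a)--(c) hold already for Horn clauses.
\end{thm}

The five parts are proved by the five examples below. The derivations in
them add nothing but conclusions of inferences and results of the listed
operations.

\subsubsection{Horn Clauses.}

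In the first three examples, every clause has an underlined side that is
larger than all other sides of its literals. So the only inferences are
superpositions of an underlined side of a positive literal into an
underlined term. An overlap of a clause with its own copy at the top is
excluded in $\SEF$ and $\SMP$, and in the parallel calculi it yields a
tautology, which we delete. We call the other inferences \emph{proper}.

\begin{exam}[Part (a)]
\label{ex:demod}
Take the Knuth-Bendix ordering with $w(b) = 4$, $w(f) = 3$, weight $1$ for
all other symbols and for variables, and precedence
$g > f > b > h > k > c$. Let $N$ consist of
\[\begin{array}{@{}l@{\qquad}l@{}}
C_1 \ =\ \ul{k(c)} \eq c &
C_5 \ =\ g(x) \noteq x \llor \ul{f(x)} \eq x \\[1ex]
C_2 \ =\ k(x) \noteq x \llor \ul{h(x)} \eq x &
C_6 \ =\ \ul{g(b)} \eq f(g(c)) \\[1ex]
C_3 \ =\ h(c) \noteq c \llor \ul{g(c)} \eq c &
C_7 \ =\ \ul{f(x)} \noteq b \\[1ex]
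C_4 \ =\ g(g(c)) \noteq g(c) \llor \ul{b} \eq c
\end{array}\]
The clauses $C_1$, $C_2$, $C_3$ imply $g(c) \eq c$. Then $C_4$ gives
$b \eq c$ and $C_5$ gives $f(c) \eq c$, which contradicts $C_7$.
So $N$ is unsatisfiable. None of our operations applies to $N$.

There are two proper inferences. \textsc{Superposition} of $C_4$ into $C_6$
yields
\[ g(g(c)) \noteq g(c) \llor g(c) \eq f(g(c)). \]
This is $C_5\{x \mapsto g(c)\}$, so it is subsumed.
\textsc{Superposition} of $C_5$ into $C_7$ yields
\[ g(x) \noteq x \llor x \noteq b. \]
DER replaces this clause by $g(b) \noteq b$. Demodulation with $C_6$ turns
that into $f(g(c)) \noteq b$, which is subsumed by $C_7$. Both subsumptions
are injective. We are back at $N$ and all inferences have been performed,
so the derivation is fair, and it does not contain $\bot$.

Exactly one step applies to each of the four intermediate clauses, and none
of them simplifies a clause of $N$. Thus every prover that simplifies each
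conclusion exhaustively before the next inference fails on $N$, whatever
priorities it assigns to the operations.
\end{exam}

\begin{exam}[Part (b)]
\label{ex:subs}
Take the lexicographic path ordering with precedence $p > h > f > k > c$
and the clauses
\[\begin{array}{@{}l@{\qquad}l@{}}
C_1 \ =\ \ul{k(c)} \eq c &
C_4 \ =\ f(x) \noteq f(c) \lor \ul{h(x)} \eq f(x) \\[1ex]
C_2 \ =\ \ul{p(c)} \eq c &
C_5 \ =\ f(x) \noteq h(c) \lor \ul{p(h(x))} \noteq c \\[1ex]
C_3 \ =\ k(x) \noteq c \lor \ul{f(x)} \eq x &
C_6 \ =\ f(x) \noteq f(c) \lor f(x) \noteq h(c) \lor \ul{p(f(x))} \noteq c
\end{array}\]
They imply $f(c) \eq c$, $h(c) \eq c$, and $p(h(c)) \eq c$, which
contradicts $C_5$. There are two proper inferences.
\textsc{Superposition} of $C_4$ into $C_5$ yields $C_6$.
Parallel \textsc{Superposition} of $C_3$ into $C_6$ yields
\[ k(x) \noteq c \llor x \noteq f(c) \llor x \noteq h(c) \llor p(x) \noteq c. \]
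DER on the third literal gives
$k(h(c)) \noteq c \lor C_5\{x \mapsto c\}$, which is subsumed.
The matcher identifies the subterms $h(x)$ and $h(c)$ of $C_5$.
\end{exam}

\begin{exam}[Part (c)]
\label{ex:nonpar}
Take the lexicographic path ordering with precedence $p > b > f > c$ and
the unsatisfiable set
\[\begin{array}{@{}l@{\qquad}l@{}}
C_1 \ =\ \ul{p(c)} \eq c &
C_4 \ =\ b \noteq c \llor \ul{p(b)} \noteq c \\[1ex]
C_2 \ =\ \ul{f(x)} \eq x &
C_5 \ =\ x \noteq b \llor x \noteq c \llor \ul{p(f(x))} \noteq c \\[1ex]
C_3 \ =\ c \noteq c \llor \ul{b} \eq f(c)
\end{array}\]
Again there are two proper inferences. \textsc{Superposition} of $C_2$ into
$C_5$, followed by DER on $x \noteq b$, yields $C_4$. Non-parallel
\textsc{Superposition} of $C_3$ into $C_4$ yields $C_5\{x \mapsto c\}$,
which is deleted by injective subsumption.
\end{exam}

\subsubsection{Non-Horn Clauses.}

In the next two examples, DER determines which of two positive literals is
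maximal, and it does so cyclically. The effect resembles the well-known
incompleteness of resolution with arbitrary literal selection
(see, e.g., Hoder et al.~\cite{HRSV16}). Indices are taken modulo $3$.
For a ternary symbol $f$ we abbreviate
\[ f_1(t) = f(t,c,c), \quad f_2(t) = f(c,t,c), \quad f_3(t) = f(c,c,t),
   \quad e = f(c,c,c). \]
For $i \neq j$, the only possible common instance of $f_i(t)$ and
$f_j(t')$ is $e$.

\begin{exam}[Part (d)]
\label{ex:alone}
Take a Knuth-Bendix ordering with $w(b) = 2$ and all other weights $1$.
For $t \in \{b,c\}$ let
\[ K_i(t) \ =\ x \noteq b \llor f_i(t) \eq g_i(b) \llor
   f_{i+1}(x) \eq g_{i+1}(x). \]
Let $N_0$ consist of $b \eq c$ and the clauses $K_i(c)$ and
$g_i(c) \noteq g_{i+1}(c)$ for $i = 1,2,3$. In a model, the three values
$g_i(c)$ would be distinct, and every pair of them would contain the value
of $e$. So $N_0$ is unsatisfiable.

Let $\alpha, \beta$ range over $b$, $c$, and variables. Call a literal
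\emph{flat} if it has one of the forms
\[ \alpha \noteq \beta, \qquad f_i(\alpha) \eq g_j(\beta), \qquad
   g_i(\alpha) \bowtie g_j(\beta), \]
where in the last two forms $\alpha$ and $\beta$ are both constants or the
same variable. Literals of the last form are \emph{$g$-literals}.
We call $g_i(\alpha) \eq g_j(\beta)$ \emph{true} if $i = j$, and
$g_i(\alpha) \noteq g_j(\beta)$ \emph{true} if $i \neq j$.
Let $M$ consist of $b \eq c$ and
\begin{itemize}
\item[(1)] all clauses $K_i(t) \lor J$, where $J$ is a possibly empty
  disjunction of positive ground $g$-literals;
\item[(2)] all clauses of flat literals that contain a true $g$-literal.
\end{itemize}
Then $N_0 \subseteq M$ and $\bot \notin M$. We show that the conclusion of
every $\SEF$-inference from $M$ lies in $M$ after at most one DER step.
Performing all inferences in a fair order then proves (d).

First, conclusions have only flat literals. Indeed, unifiers map variables
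to variables or constants, and $f_i(\alpha) \succ g_j(\beta)$ in every flat
equation. So a superposition either replaces $b$ by $c$, or it combines the
other sides of two equal $f$-terms or of two equal sides of $g$-literals
into a $g$-literal. The new literal of \textsc{Equality Factoring} arises
in the latter way too: If $s$ is a $g$-term, then $r'$ is not an $f$-term,
since $(s \eq s')\sigma$ is maximal.

In a clause of type (1), $x \noteq b$ and the literals of $J$ are never
maximal. Neither is $f_{i+1}(x) \eq g_{i+1}(x)$ if $x\sigma = c$.

Suppose that some premise has type (2). Its true $g$-literal is inherited,
possibly with other arguments, unless the inference unifies $g$-terms.
In that case all premises have type (2). \textsc{Equality Resolution}
cannot remove a true literal. If a superposition consumes true literals of
both premises, the new literal is true. If \textsc{Equality Factoring}
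removes a true literal $s \eq s'$, then $s' \noteq r'$ or $r \eq r'$ is
true. So the conclusion has type (2).

Suppose that no premise has type (2). The clause $b \eq c$ can only turn
$K_i(b) \lor J$ into $K_i(c) \lor J$. \textsc{Equality Factoring} creates
the true literal $g_i(b) \noteq g_{i+1}(c)$. A superposition between two
equations $f_j(\alpha) \eq g_j(\beta)$ and $f_k(\alpha') \eq g_k(\beta')$
creates a true literal if $j = k$. If $j \neq k$, both $f$-terms become
$e$, so neither equation is the non-ground one of its clause. The premises
are then $K_i(c) \lor J$ and $K_{i+1}(c) \lor J'$ for some $i$, and the
conclusion is
\[ y \noteq b \llor x \noteq b \llor f_{i+1}(y) \eq g_{i+1}(y) \llor
   f_{i+2}(x) \eq g_{i+2}(x) \llor J'' \]
with $J'' = J \lor J' \lor g_i(b) \eq g_{i+1}(b)$.
DER on $y \noteq b$ gives $K_{i+1}(b) \lor J''$.
\end{exam}

\begin{exam}[Part (e)]
\label{ex:pef}
Take a Knuth-Bendix ordering with $w(b) = w(d) = w(f) = 4$, $w(g) = 2$, and
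all other weights $1$. Then $e$ and $f_i(y)$ are larger than $h(b)$, and
$h(b) \succ d \succ g(c)$ and $g(x) \succ h(x)$. Let $N$ consist of
\[\begin{array}{@{}l@{}}
D_1 \ =\ y \noteq c \llor e \eq h(b) \llor f_1(y) \eq d \\[1ex]
D_2 \ =\ y \noteq c \llor y \noteq c \llor e \eq d \llor f_2(y) \eq g(c) \\[1ex]
D_3 \ =\ y \noteq c \llor x \noteq b \llor x \noteq c \llor e \eq g(x)
         \llor f_3(y) \eq h(x)
\end{array}\]
and the units $b \eq c$, $h(b) \noteq d$, $h(c) \noteq d$, $d \noteq g(c)$,
and $g(c) \noteq h(c)$. This set is unsatisfiable for the same reason as
before. The negative literals of $D_i$ are never maximal, and neither is
its last equation if $y\sigma = c$. The sides $g(x)$ and $h(x)$ cannot be
superposed into the units, because the equations would be applied in the
increasing direction. This leaves the following inferences.

Superposing $b \eq c$ into $h(b) \noteq d$ yields a clause of $N$.
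An overlap of a side with its own copy yields a tautology once DER has
replaced all variables by $c$. \textsc{Equality Factoring} yields a clause
that contains $h(b) \noteq d$, $d \noteq g(c)$, or $g(x) \noteq h(x)$.
It is subsumed by a unit, in the last case after DER on $x \noteq c$.
Finally, $D_i$ and $D_{i+1}$ overlap at $e$. In the conclusion we use DER
to replace the variable $y$ of $D_i$ by $c$, and to replace $x$ by $c$ if
$i = 2$ and by $b$ if $i = 3$. For $i = 1,2,3$ we obtain
\[ D_2 \lor h(b) \eq d, \qquad D_3\{x \mapsto c\} \lor d \eq g(c), \qquad
   D_1 \lor b \noteq c \lor g(b) \eq h(b). \]
All three clauses are deleted by injective subsumption.
\end{exam}

\section{Completeness, Part I: Arbitrary Selection}
\label{sect:compl1}

\subsection{The Idea}

Theorem~\ref{thm:incompl} does not exclude $\PMP$ with DER, injective
subsumption, and tautology deletion. We will show that this combination is
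complete.

We take three ideas from Waldmann~\cite{Wal24}: The ordering on ground
closures may depend on the rewrite system $R$; it should count repeated
subterms only once, since DER copies terms; and $R$ can be built by
induction over terms rather than clauses. The model construction itself is
a variant of the one by Bachmair and Ganzinger~\cite{BG94}.

The obstacle in the non-Horn case is a superposition of
$l \eq w \lor l \eq t'$ into the top of a literal $l \eq s'$. It removes
one occurrence of the redex $l$, but brings in another. To see progress, we
have to compare $w$ with $s'$. But DER can enlarge these terms; it
preserves only their normal forms. We therefore compare $w\nf$ with
$s'\nf$, and we use \textsc{Merging Paramodulation} to normalize $s'$
beforehand. That rule is unavailable if $l$ occurs only once in the clause,
so such clauses get priority in the construction of $R$.

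A redex can thus be counted in two ways: once for all its occurrences, at
a high price, or once for each positive literal of which it is a side, at a
lower price that depends on the other side. We use the cheapest admissible
combination.

\subsection{The Closure Ordering}

A \emph{closure} $(C \cdot \theta)$ consists of a clause and a substitution
that maps all variables to ground terms. It is a closure \emph{of $N$} if
$C \in N$, and it is false in $R$ if $C\theta$ is.

\begin{dfn}
Fix $R$ and $\theta$. The \emph{key} of a non-variable term
$v = f(v_1,\dots,v_n)$ is $\key(v) = f(v_1\theta\nf,\dots,v_n\theta\nf)$.
A term is \emph{active} if it is not a variable and its key is a left-hand
side of $R$.
\end{dfn}

We have $\key(v) \preceq v\theta$, with equality if all proper subterms of
$v\theta$ are irreducible. In particular, $v$ has no active subterm if
$v\theta$ is irreducible, and a non-variable term $v$ is active with key
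$v\theta$ if $v\theta$ is a left-hand side.

\begin{dfn}
Let $S$ be a finite set of active terms. An occurrence in $C$ of an active
term outside $S$ is called \emph{exposed}. The set $S$ is a \emph{cover} of
$(C \cdot \theta)$ if every exposed occurrence is a side of a positive
literal whose other side is not exposed. The \emph{weight} of the cover is
the following multiset of pairs:
\begin{itemize}
\item every $v \in S$ contributes $(\key(v),\top)$;
\item every exposed side $s$ of a literal $s \eq s'$ of $C$ contributes
  $(\key(s), s'\theta\nf)$.
\end{itemize}
Pairs are compared lexicographically using $\succ$, with $\top$ above all
terms, and weights are compared by the multiset extension.
Let $\mu_R(C \cdot \theta)$ be the least weight of a cover.
\end{dfn}

The minimum exists, since weights are well-ordered and the set of all
active terms in $C$ is a cover. A cover of least weight contains only terms
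that occur in $C$. Hence $\mu_R(C \cdot \theta)$ depends on $\theta$ only
through the terms $x\theta\nf$ with $x \in \vars(C)$. Removing literals
from $C$ does not increase $\mu_R$, because every cover remains a cover.

The next lemma treats instantiation and parallel rewriting together.

\begin{lem}
\label{lem:replace}
Let $X$ be a set of terms that contains all variables. Let $\varphi$ be a
map on terms such that $\varphi(v)\theta\nf = v\theta\nf$ for $v \in X$ and
$\varphi(f(v_1,\dots,v_n)) = f(\varphi(v_1),\dots,\varphi(v_n))$ for terms
outside $X$. Let $S$ be a cover of $(C \cdot \theta)$, and let $T$ be the
set of active subterms of the terms $\varphi(v)$, where $v \in X$ occurs in
$C$. Then $S' = \varphi(S \setminus X) \cup T$ is a cover of
$(\varphi(C) \cdot \theta)$. Its weight is contained in the multiset
obtained from the weight of $S$ by removing the pairs contributed by terms
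in $X$ and adding $(\key(v),\top)$ for each
$v \in T \setminus \varphi(S \setminus X)$.
\end{lem}

\begin{proof}
By induction, $\varphi(v)\theta\nf = v\theta\nf$ for all $v$. Therefore
$\key(\varphi(v)) = \key(v)$ for $v \notin X$, which accounts for the pairs
contributed by $\varphi(S \setminus X)$.
Consider an exposed occurrence in $\varphi(C)$. Its term is not in $T$, so
it is the image of an occurrence of an active term $v \notin X$ at the same
position of $C$. Since $\varphi(v) \notin S'$, we have $v \notin S$.
So this position is exposed in $C$ as well, and it contributes the same
pair there.
\qed
\end{proof}

\begin{dfn}
\label{dfn:order}
The \emph{measure} of a closure is
$m_R(C \cdot \theta) = (\mu_R(C \cdot \theta), |C|)$, where $|C|$ is the
number of literals. Measures are compared lexicographically.
The ordering $\gg_R$ compares closures $(C \cdot \theta)$ first by their
measures, then by $C\theta$ using $\succC$, and finally by $C$, where a
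clause is smaller than its proper instances.
\end{dfn}

All three components are well-founded, and so is $\gg_R$.

\subsection{Refutational Completeness}

\subsubsection{Redundancy.}

We define redundancy along the lines of~\cite{Wal24}, but directly for
non-ground clauses.

\begin{dfn}
\label{dfn:red}
Say that $N$ \emph{undercuts} $(C \cdot \theta)$ in $R$ if some closure of
$N$ is false in $R$ and $\gg_R$-smaller than $(C \cdot \theta)$.
A clause $C$ is \emph{redundant} w.r.t.~$N$ if $N$ undercuts
$(C \cdot \theta)$ in $R$ for all $R$ and $\theta$ such that $C\theta$ is
false in $R$. An inference with main premise $C$, unifier $\sigma$, and
conclusion $C_0$ is \emph{redundant} w.r.t.~$N$ if $N$ undercuts
$(C \cdot \theta)$ in $R$ for all $R$ and $\theta$ such that
$\sigma\theta = \theta$, $C_0\theta$ is false in $R$, and
$(C \cdot \theta) \gg_R (C_0 \cdot \theta)$.
\end{dfn}

An inference whose conclusion is in $N$ is clearly redundant w.r.t.~$N$.

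\subsubsection{Constructing a Candidate Interpretation.}

We give the construction for all four calculi, since it is used again in
Sect.~\ref{sect:compl2}. Let $N$ be a set of clauses. By induction over
ground terms $l$ we define sets $E_l$ of at most one rule, and we write
$R_l = \bigcup_{k \prec l} E_k$. A closure $(D \cdot \theta)$ of $N$ with
$D = D' \lor t \eq t'$ is a \emph{candidate for $l$} if
\begin{itemize}
\item[(1)] nothing is selected in $D$, $(t \eq t')\theta$ is strictly
  maximal in $D\theta$, and $l = t\theta \succ t'\theta$;
\item[(2)] $l$ is $R_l$-irreducible and $D\theta$ is false in $R_l$;
\item[(3)] whenever $D'\theta$ contains a literal $l \eq w$, then
  $t'\theta$ is $R_l$-irreducible (for $\SMP$ and $\PMP$), or
  $t'\theta$ and $w$ have different $R_l$-normal forms
  (for $\SEF$ and $\PEF$).
\end{itemize}
The candidate is \emph{simple} if $D'\theta$ contains no literal $l \eq w$.
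Condition (1) implies:
\begin{itemize}
\item[$(*)$] All terms in $D'\theta$ are smaller than $l$, except for the
  sides $l$ of literals $l \eq w$ with $w \prec t'\theta$.
\end{itemize}
If there is no candidate for $l$, let $E_l = \emptyset$. Otherwise we
choose one, set $E_l = \{l \to t'\theta\}$, and say that it \emph{produces}
this rule. For the parallel calculi we choose a simple candidate if one
exists. In all other cases we choose a candidate with $\succC$-least
$D\theta$. Let $R_* = \bigcup_l E_l$.

\begin{lem}
\label{lem:productive}
The system $R_*$ is left-reduced and contained in $\succ$. If
$(D' \lor t \eq t' \cdot \theta)$ produces a rule, then $D'\theta$ is false
in $R_*$.
\end{lem}

\begin{proof}
A rule cannot reduce a term that is smaller than its left-hand side.
With (1) and (2), this gives the first claim. It also shows that terms
smaller than $l$ have the same normal form in $R_l$ and $R_*$. By $(*)$, it
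remains to consider the literals $l \eq w$ of $D'\theta$. We have
$l\nf = t'\theta\nf$, and this differs from $w\nf$ by (3); for $\SMP$ and
$\PMP$, note that $t'\theta\nf = t'\theta \succ w \succeq w\nf$.
\qed
\end{proof}

The next lemma does not assume that $C\theta$ is a $\succC$-minimal false
instance. This is why it can be combined with another ordering.

\begin{lem}
\label{lem:reduce}
Let $C \in N$ be non-empty, let $C\theta$ be false in $R_*$, and let
$x\theta$ be $R_*$-irreducible for all $x \in \vars(C)$. Then there is an
inference from $N$ with main premise $C$, unifier $\sigma$, and conclusion
$C_0$ such that, after changing $\theta$ outside $\vars(C)$, we have
$\sigma\theta = \theta$, $C_0\theta$ is false in $R_*$, and
$C_0\theta \precC C\theta$.
\end{lem}

\begin{proof}
By stability under substitutions, it suffices to check ordering conditions
on the $\theta$-instances. Whenever a left-hand side $l$ occurs in
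$C\theta$, the clause $C$ has a non-variable term $u$ with $u\theta = l$ at
that position. We then write $(D \cdot \theta)$ with
$D = D' \lor t \eq t'$ for the closure that produces the rule, renamed
apart from $C$.

Let $L$ be a selected literal of $C$, or, if there is none, a literal such
that $L\theta$ is maximal in $C\theta$. Let $s$ and $s'$ be its sides, with
$s\theta \succeq s'\theta$. If $L$ is positive, then
$s\theta \succ s'\theta$, and we call any other literal $r \eq r'$ of $C$
with $r\theta = s\theta$ a \emph{companion}. By maximality, companions
satisfy $r'\theta \preceq s'\theta$. We use the first case that applies.

Case 1: $L$ is negative and $s\theta = s'\theta$.
We use \textsc{Equality Resolution}.

Case 2: $L$ is negative and $s\theta \succ s'\theta$.
Since $s\theta\nf = s'\theta\nf$, the term $s\theta$ contains a left-hand
side $l$. We use \textsc{Superposition} with $D$.

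Case 3: Some companion satisfies $r'\theta = s'\theta$ (for $\SMP$ and
$\PMP$) or $r'\theta\nf = s'\theta\nf$ (for $\SEF$ and $\PEF$).
We use \textsc{Ordered Factoring} or \textsc{Equality Factoring},
respectively. This removes $L\theta$ or replaces it by the smaller false
literal $s'\theta \noteq r'\theta$.
In the remaining cases, $L\theta$ is strictly maximal.

Case 4: A proper subterm of $s\theta$ is a left-hand side $l$.
We use \textsc{Superposition} with $D$.

Case 5: The calculus is $\SMP$ or $\PMP$, there is a companion, and
$s'\theta$ contains a left-hand side $l$.
We use \textsc{Merging Paramodulation} with $D$.

Case 6: Otherwise, let $l = s\theta$. This term is $R_l$-irreducible, as
Case~4 does not apply. So the literals $l \eq w$ of $C\theta$, in which
$w \prec l$, are false in $R_l$. The other literals contain only terms
smaller than $l$ and are false in $R_l$ as well. Condition (3) holds
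because Cases 3 and 5 do not apply. Thus $(C \cdot \theta)$ is a candidate
for $l$, and some candidate $(D \cdot \theta)$ produces a rule for $l$.
Since $D\theta$ is true in $R_*$, it differs from $C\theta$. Hence either
$D\theta \precC C\theta$, or the calculus is parallel and
$(D \cdot \theta)$ is simple. The term $u = s$ occurs in $C$ only as a side
of positive literals, so the parallel rule does not compare the premises.
In both situations we can use \textsc{Superposition} at $u$.

In Cases 2, 4, and 5, the literal $(t \eq t')\theta$ is smaller than
$L\theta$, so $D\theta \precC C\theta$, as the rules require.
In these cases and in Case~6, all literals of $D'\theta$ are smaller than
$L\theta$. The clause $C_0\theta$ arises from $C\theta$ by adding
$D'\theta$ and applying the rule $l \to t'\theta$ at some positions, at
least one of them in $L\theta$. So it is smaller than $C\theta$, and it is
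false by Lemma~\ref{lem:productive}.
\qed
\end{proof}

\begin{lem}
\label{lem:measure}
For $\PMP$, the inference constructed in Lemma~\ref{lem:reduce} satisfies
$m_{R_*}(C_0 \cdot \theta) < m_{R_*}(C \cdot \theta)$.
\end{lem}

\begin{proof}
Let $S$ be a cover of $(C \cdot \theta)$ of least weight. For
$x \in \vars(C)$, the term $x\sigma\theta = x\theta$ is irreducible, so
$x\sigma$ has no active subterm.

In Cases 1 and 3, we apply Lemma~\ref{lem:replace} with $X$ the set of
variables and $\varphi = \sigma$. As $T = \emptyset$, passing from $C$ to
$C\sigma$ does not increase $\mu_{R_*}$. Since $C_0$ is $C\sigma$ with one
literal removed, the measure decreases.

In the other cases, let $X$ consist of the variables and $u$, and let
$\varphi(x) = x\sigma$ and $\varphi(u) = t'\sigma$. The rules are parallel,
so $C_0 = D'\sigma \lor \varphi(C)$. The set $T$ consists of the active
subterms of $t'\sigma$, whose keys are smaller than $l$. We add to the
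cover $S'$ of Lemma~\ref{lem:replace} all active terms of $D'\sigma$ with
keys smaller than $l$. By $(*)$, the result is a cover of
$(C_0 \cdot \theta)$. Its weight arises from that of $S$ by removing all
pairs contributed by $u$, and possibly others, and by adding pairs of two
kinds:
\[ (k,\top) \text{ with } k \prec l, \qquad\quad
   (l, w\nf) \text{ for literals } l \eq w \text{ of } D'\theta. \]
The term $u$ is active with key $l$. So it suffices to show that $u$
contributes a pair $(l,z)$ such that $z$ is larger than $w\nf$ for all
literals $l \eq w$ of $D'\theta$. If $u \in S$, we take $z = \top$.
Assume $u \notin S$. Then all occurrences of $u$ are exposed, which
excludes Cases 2 and 4.

In Case 5, we must have $u = s'$, and $s$ is not exposed. We claim that $s$
is not active. The term $s\theta$ is the largest term of $C\theta$, and it
occurs only as one side of positive literals. Hence the active terms of $C$
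with keys smaller than $s\theta$ form a cover, and all pairs in its weight
are smaller than $(s\theta,\top)$. The proper subterms of $s\theta$ are
irreducible. So if $s$ were active, it would lie in $S$ and contribute
$(s\theta,\top)$, contrary to the choice of $S$. This proves the claim.
It follows that $s\theta$ is irreducible, whether or not $s$ is a variable.
Thus $u$ contributes $(l,s\theta)$, and $s\theta \succ l \succ w\nf$.

In Case 6, $u = s$ contributes $(l, s'\theta\nf)$. If $(D \cdot \theta)$ is
simple, there is no literal $l \eq w$ to consider. Otherwise no candidate
for $l$ is simple, so $L$ has a companion. As Case~5 does not apply,
$s'\theta$ is irreducible. Moreover $D\theta \precC C\theta$, which implies
$t'\theta \preceq s'\theta$. Therefore
$s'\theta\nf = s'\theta \succeq t'\theta \succ w \succeq w\nf$.
\qed
\end{proof}

\begin{thm}
\label{thm:abstract}
Consider $\PMP$ with any selection function. Let $N_0, N_1, \dots$ be a
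derivation such that every clause in $N_i \setminus N_{i+1}$ is redundant
w.r.t.~$N_{i+1}$ and every inference from $N_\infty$ is redundant
w.r.t.~$N_\cup$. If $N_0$ is unsatisfiable, then $\bot \in N_\cup$.
\end{thm}

\begin{proof}
Construct $R_*$ from $N_\infty$. Since $N_0$ is unsatisfiable, some closure
of $N_\cup$ is false in $R_*$. Let $(C \cdot \theta)$ be a
$\gg_{R_*}$-minimal one, so that $N_\cup$ does not undercut it.
Then $C$ is not redundant w.r.t.~any $N_i$, hence $C \in N_\infty$.
All $x\theta$ with $x \in \vars(C)$ are irreducible, for otherwise
normalizing them would preserve the truth value and the measure and would
decrease $C\theta$.

If $C \neq \bot$, Lemmas~\ref{lem:reduce} and~\ref{lem:measure} give an
inference from $N_\infty$ such that $(C_0 \cdot \theta)$ is false in $R_*$
and smaller than $(C \cdot \theta)$. This inference is redundant, so
$N_\cup$ undercuts $(C \cdot \theta)$, a contradiction.
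\qed
\end{proof}

\subsection{Deletion and Simplification}

To show that an operation removes only redundant clauses, we fix $R$ and
$\theta$ such that the $\theta$-instance of the removed clause is false in
$R$, and we exhibit a smaller false closure of a retained clause.
For tautologies there is nothing to show. Below, $S$ is a cover of least
weight for the removed clause.

\subsubsection{DER.}
If $(x \noteq t \lor C)\theta$ is false, then $x\theta\nf = t\theta\nf$, so
$C\{x \mapsto t\}\theta$ is false too. We apply Lemma~\ref{lem:replace} to
$x \noteq t \lor C$, with $X$ the set of variables and
$\varphi = \{x \mapsto t\}$. The set $T$ consists of the active subterms of
$t$. They lie in $S$ because they occur in a negative literal, and
$\varphi$ fixes them because $x \notin \vars(t)$. So no pair is added.
Dropping the literal $t \noteq t$, we see that $\mu_R$ does not increase
and the number of literals decreases.

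\subsubsection{Injective Subsumption.}
If $(C\sigma \lor D)\theta$ is false, so is $(C \cdot \sigma\theta)$.
The key of a non-variable term $v$ under $\sigma\theta$ is the key of
$v\sigma$ under $\theta$. Let $S'$ be the set of non-variable terms $v$ in
$C$ with $v\sigma \in S$. A position that is exposed in $C$ is exposed in
$C\sigma$ and contributes the same pair. So $S'$ is a cover of
$(C \cdot \sigma\theta)$. Since $\sigma$ is injective on $S'$, its weight
is contained in that of $S$. If $D$ is non-empty, the measure decreases.
If $D$ is empty, the measure does not increase, the ground instances
coincide, and $C\sigma$ is a proper instance of $C$.

\medskip
Together with Thm.~\ref{thm:abstract}, this proves:

\begin{thm}
\label{thm:compl1}
For arbitrary clause sets and every selection function, $\PMP$ is complete
with unrestricted DER, injective subsumption, and tautology deletion.
\end{thm}

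By parts (a), (b), (c), and (e) of Thm.~\ref{thm:incompl}, this statement
becomes false if we add demodulation, admit all subsumptions, replace
$\PMP$ by $\SMP$, or replace $\PMP$ by $\PEF$.

\subsubsection{Special Forms of Rewriting.}
Two further operations considered in~\cite{Wal24} can be added. The first
replaces all occurrences of $t$ in the part $C$ of a clause
$t \noteq t' \lor C$ by $t'$, where $t \succ t'$ and $t$ occurs in $C$.
We apply Lemma~\ref{lem:replace} to the whole clause, where $X$ consists of
the variables and $t$, $\varphi(x) = x$, and $\varphi(t) = t'$. The active
subterms of $t'$ and the active proper subterms of $t$ lie in $S$ and are
fixed by $\varphi$. So $S' \cup (S \cap \{t\})$ is a cover for the new
clause, and its weight is contained in that of $S$. The measure does not
increase and the ground instance decreases.

The second replaces all occurrences of $t\sigma$ by $t'\sigma$ in the
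presence of a unit $t \eq t'$, where $t'$ is a proper subterm of $t$.
We require that $\sigma$ is injective on the non-variable subterms of $t$,
and that $t\sigma$ occurs in a negative literal or below the top of a
positive one. If $(t \eq t')\sigma\theta$ is true,
Lemma~\ref{lem:replace} with $\varphi(t\sigma) = t'\sigma$ adds no pair, so
the new clause has a smaller false closure. Otherwise
$(t \eq t' \cdot \sigma\theta)$ is false. It is covered by the non-variable
subterms $v$ of $t$ with $v\sigma \in S$, so its measure is not larger, and
its ground instance is smaller.

\section{Completeness, Part II: Exhaustive Selection}
\label{sect:compl2}

In Example~\ref{ex:demod}, DER removes one negative literal, but the
preceding superposition has imported another from its left premise.
With an exhaustive selection function, as in the positive strategy
of~\cite{BG94}, left premises have no negative literals. The number of
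negative literals can then serve as the measure.

\begin{thm}
\label{thm:compl2}
Let the selection function be exhaustive.
\begin{itemize}
\item[(a)] For arbitrary clause sets, $\SMP$ and $\PMP$ are complete with
  unrestricted DER, demodulation, subsumption, and tautology deletion.
\item[(b)] The same holds for $\SEF$ and $\PEF$, provided that DER is
  applied only to clauses with at least two negative literals. For
  derivations that consist of Horn clauses, this proviso is unnecessary.
\end{itemize}
\end{thm}

\begin{proof}
Let $n(C)$ be the number of negative literals of $C$. We replace the
measure in Def.~\ref{dfn:order} by $m_R(C \cdot \theta) = n(C)$ for (a) and
by $m_R(C \cdot \theta) = \max(1, n(C))$ for (b), and we define redundancy
as in Def.~\ref{dfn:red}.

No inference has a conclusion with a larger measure than its main premise.
For the binary rules, nothing is selected in the left premise, so it is
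positive. \textsc{Equality Resolution} and \textsc{Ordered Factoring} add
no literal. \textsc{Equality Factoring} occurs only in (b); its premise is
positive and its conclusion has one negative literal, so both have measure
$1$. The inference of Lemma~\ref{lem:reduce} satisfies
$C_0\theta \precC C\theta$, and therefore
$(C \cdot \theta) \gg_{R_*} (C_0 \cdot \theta)$. With this fact in place of
Lemma~\ref{lem:measure}, the proof of Thm.~\ref{thm:abstract} applies to
all four calculi.

It remains to check the operations. A clause $C$ is redundant if each of
its ground instances follows from $\succC$-smaller ground instances of
clauses with at most $n(C)$ negative literals. This covers tautology
deletion, demodulation, and the subsumption of $C\sigma \lor D$ by $C$ for
non-empty $D$. For empty $D$, the closures $(C \cdot \sigma\theta)$ and
$(C\sigma \cdot \theta)$ agree in the first two components of the ordering,
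and the former is smaller in the third. DER turns a false closure into a
false closure with one negative literal less. This decreases the measure in
(a), and under the proviso also in (b). The claim about Horn clauses
follows from (a), since the factoring rules and
\textsc{Merging Paramodulation} do not apply to them.
\qed
\end{proof}

\section{Discussion}

Without selection, no redundancy criterion for which the Superposition
Calculus is refutationally complete can justify DER together with
demodulation, subsumption, and tautology deletion. The steps in
Example~\ref{ex:demod} are routine ones, and a prover that simplifies
eagerly is forced to take them. A saturation computed with DER therefore
does not in general establish satisfiability. It does so under the
hypotheses of Thm.~\ref{thm:compl1}, which restricts the other operations,
or of Thm.~\ref{thm:compl2}, which restricts the selection function.

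Some finer questions remain open. Examples \ref{ex:subs}--\ref{ex:pef}
choose the literals to which DER is applied, so they do not rule out
completeness for particular DER strategies. Example~\ref{ex:demod} uses
subsumption, and we do not know whether DER and demodulation alone are
incomplete for Horn clauses without selection. Waldmann's non-Horn
criterion, which restricts DER, admits \textsc{Equality Factoring} and
demodulation in positive literals, so it is not subsumed by
Thm.~\ref{thm:compl1}. We have not decided whether $\PEF$ is complete with
unrestricted DER if subsumption is only propositional, nor whether the
proviso in Thm.~\ref{thm:compl2}(b) is needed for non-Horn clauses.

\end{document}
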